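\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[format=hang, margin=10pt]{caption}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\CL#1{\left\lceil#1\right\rceil}
\def\FL#1{\left\lfloor#1\right\rfloor}
\def\VEC#1#2#3{#1_{#2},\ldots,#1_{#3}}

\renewcommand{\baselinestretch}{1.15}
\begin{document}

\title{A short proof of the formula for the bar visibility number of complete
bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\it bar visibility number} $b(G)$ is the least $t$ such that $G$ can be
drawn with at most $t$ horizontal bars per vertex, adjacency being given by
vertical visibility through a channel of positive width.  Cao, West, and Yang
proved that the complete bipartite graph attains the bound given by Euler's
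Formula: $b(K_{m,n})=\lceil\frac{mn+4}{2m+2n}\rceil$ when $m+n\ge3$.  We give
a short self-contained proof.  It draws the bars by repeating a single local
operation, and it has no parity cases.
\end{abstract}

\section{Introduction}

A family of objects in the plane defines a graph that records which objects
are in view of one another.  Here the objects are pairwise disjoint horizontal
segments, called {\it bars}.  Two bars {\it see} each other if they contain the
top and bottom sides of a rectangle of positive width whose interior meets no
bar; such a rectangle is a {\it channel}.  The {\it visibility graph} of the
family has the bars as vertices and the pairs that see each other as edges.
The graphs that arise in this way are the {\it bar visibility graphs}.

These graphs were characterized by Tamassia and Tollis~\cite{TT} and by
Wismath~\cite{Wis}: they are the graphs that embed in the plane with all
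cut-vertices on a common face.  To reach all graphs, Chang, Hutchinson,
Jacobson, Lehel, and West~\cite{CHJLW} allowed a vertex to have several bars.

\begin{definition}[\cite{CHJLW}]
A {\it $t$-bar visibility representation} of a graph $G$ is a family of bars
labeled by vertices of $G$, with no label used more than $t$ times, such that
two vertices are adjacent exactly when they label some two bars that see each
other.  The {\it bar visibility number} $b(G)$ is the minimum $t$ for which
such a family exists.
\end{definition}

Chang et al.\ showed that $b(K_n)=\CL{n/6}$ for $n\ge7$, and they confined
$b(K_{m,n})$ to two consecutive values.  Cao, West, and Yang~\cite{CWY} showed
that the smaller value is the correct one.

\begin{theorem}[\cite{CWY}]\label{main}
If $m$ and $n$ are positive integers with $m+n\ge3$, then $b(K_{m,n})=r$,
where $r=\CL{\frac{mn+4}{2m+2n}}$.
\end{theorem}

\noindent
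The hypothesis excludes only $K_{1,1}$, for which the formula gives $2$ and the
true value is $1$.

We recall the proof of the lower bound from~\cite{CHJLW}.  Given a $t$-bar
visibility representation of $K_{m,n}$, draw for each edge one vertical segment
through the interior of a channel that produces it, using distinct vertical
lines for distinct edges.  Contracting each bar to a point leaves a simple
bipartite plane graph with $mn$ edges and with between $3$ and $t(m+n)$
vertices.  Euler's Formula gives $mn\le 2t(m+n)-4$, and so $t\ge r$.

The purpose of this paper is a short proof of the upper bound.  In
Section~\ref{general} we describe one operation on bars and a family of graphs
obtained by repeating it.  In Section~\ref{labels} we label a graph in this
family so as to represent $K_{m,n}$.  Neither section relies on any earlier
result, including the characterization of bar visibility graphs.

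The closest earlier work is the proof in~\cite{CWY}, which we describe from its
arXiv version.  It builds a plane graph whose vertices are copies of the
vertices of $K_{m,n}$.  The graph is assembled from ``bricks'', with one kind
for even $n$ and another for odd $n$, and in each case up to three leftover
vertices are treated separately.  Further lemmas reduce the problem to extremal
values of $m$ and secure $2$-connectedness, so that the characterization
applies.  We take three ideas from that proof.  The copies of the vertices in
one part are labeled cyclically, missing adjacencies are supplied in pairs by
copies of degree $2$, and one vertex may use both ends of the construction.
The main change is that every other vertex of the second part gets just one
copy of degree greater than $2$, whose neighbors are consecutive in a single
list.  The number of these neighbors may be odd or even, which removes the need
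for bricks and for cases.

Two related problems ask only for a planar graph, without bars.  Jackson and
Ringel~\cite{JR} found the least total number of vertex splits that make
$K_{m,n}$ planar.  Eppstein et al.~\cite{Epp} studied the {\it planar split
thickness}, where one minimizes instead the maximum number of copies of a
vertex, and they determined when it is at most $2$ for $K_{m,n}$.  The counting
bound above applies to this parameter, and bar visibility graphs are planar.
Thus our proof, like that of~\cite{CWY}, also shows that $K_{m,n}$ has planar
split thickness $r$.

\section{General approach to the construction}\label{general}

Write $X=\{\VEC x1m\}$ and $Y=\{\VEC y1n\}$ for the parts of $K_{m,n}$, with
subscripts in $Y$ read modulo $n$.  Figure~\ref{k78} shows the outcome of the
construction for $K_{7,8}$, where $r=2$ and the count from Euler's Formula
leaves no edge to spare.

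\begin{figure}[htp]
\begin{center}
\begin{tikzpicture}[x=0.55cm,y=0.55cm]
\foreach \xa/\xb/\yy/\nm in {0/28/0/0, 0/28/14/1, 5/26/2/2, 7/24/12/3,
  9/21/4/4, 10/19/10/5, 12/18/6/6, 13/16/8/7}
  \draw[line width=1.6pt] (\xa,\yy)--(\xb,\yy)
  node[midway,above,inner sep=1pt] {\scriptsize $u_{\nm}$};
\foreach \xa/\xb/\yy/\nm in {21/22/5/1, 1/2/6.4/2, 26/27/5/3, 6/7/10/4,
  22/23/5.8/5, 2/3/7.2/6}
  \draw[line width=1.6pt] (\xa,\yy)--(\xb,\yy)
  node[midway,above,inner sep=1pt] {\scriptsize $x_{\nm}$};
\foreach \xa/\xb/\yy/\nm in {0/3/5/1, 1/4/9/2, 4/27/1/3, 25/28/9/4,
  6/25/13/5, 5/8/7/6, 8/23/3/7, 20/24/8/8, 10/20/11/9, 9/11/7/10,
  11/18/5/11, 17/19/8/12, 13/17/9/13, 12/14/7.1/14, 14/15/6.85/15,
  15/16/7.1/16}
  \draw[line width=1.6pt,black!40] (\xa,\yy)--(\xb,\yy)
  node[midway,above,inner sep=1pt,black] {\scriptsize $v_{\nm}$};
\end{tikzpicture}
\caption{A $2$-bar visibility representation of $K_{7,8}$, with heights
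adjusted for legibility.  The bar $v_j$ has label $y_j$, the bar $u_i$ has
label $x_i$ for $i\ge1$, and $u_0$ has label $x_7$.  The six remaining bars are
marked with their labels.}
\label{k78}
\end{center}
\end{figure}

{\bf The plan:}
The part $Y$ gets bars $\VEC v1{rn}$, labeled cyclically.  Each $x_i$ with
$i<m$ gets one bar that sees at least $n-2r+2$ consecutive members of this
list, and $r-1$ bars that each see two consecutive members.  The vertex $x_m$
is handled similarly, using one bar at each end of the list.  The first bars of
$x_i$ and $x_{i+1}$ have common neighbors, and the construction continues in
the space between these two bars.

\medskip
We begin by describing that space and the operation performed in it.

\begin{definition}
Let $p$, $v$, and $q$ be bars.  A {\it $(p,v,q)$-window} is a rectangle with
one horizontal side contained in $p$ and the other in $q$, such that $v$ is the
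only bar meeting its interior, $v$ crosses its full width, and $v$ has an
endpoint on one of its vertical sides.
\end{definition}

\begin{lemma}\label{cut}
Suppose that a family of bars has a $(p,v,q)$-window, and let $k\ge0$.  We can
shorten $v$ and add bars $w,\VEC z1k$ so that the visibility graph loses no
edge and gains exactly the edges $wp$ and $wq$ and the edges $z_\ell v$ and
$z_\ell w$ for $1\le\ell\le k$.  Moreover, the new family has a
$(p,w,q)$-window, and if $k\ge1$ it also has a $(q,w,z_1)$-window.
\end{lemma}

\begin{proof}
After reflecting, translating, and scaling, we may assume that the window is
$[0,k+2]\times[0,1]$, with $p$ along the bottom and with $v$ ending on the
right side.  For $0\le\ell\le k+1$, call $[\ell,\ell+1]\times[0,1]$
{\it column $\ell$}.  Shorten $v$ so that it ends on the right side of column
$k$.  Place $w$ across columns $1,\ldots,k+1$, at a height between those of $v$
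and $q$.  For $1\le\ell\le k$, place $z_\ell$ across column $\ell$, at a height
between those of $v$ and $w$ (see Figure~\ref{move}).  Giving each new bar a
height not yet used keeps the bars disjoint.

From bottom to top, the bars crossing the columns are
\[
p,v,q\ \text{ in column }0,\qquad
p,v,z_\ell,w,q\ \text{ in column }\ell,\qquad
p,w,q\ \text{ in column }k+1,
\]
where $1\le\ell\le k$.  Since $p$ and $q$ cover the bottom and top of the
window, no vertical line of sight enters or leaves it, and nothing changes
outside.  Inside, column $0$ preserves the edges $pv$ and $vq$, and the other
columns add exactly the stated edges.  Finally, column $k+1$ is a
$(p,w,q)$-window, and when $k\ge1$ the part of column $1$ above $z_1$ is a
$(q,w,z_1)$-window.
\end{proof}

\begin{figure}[htp]
\begin{center}
\begin{tikzpicture}[x=1.15cm,y=0.75cm]
\fill[black!10] (0,0) rectangle (4,4);
\draw[very thick] (-0.4,0)--(4.4,0) (-0.4,4)--(4.4,4) (-0.4,1)--(4,1);
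\node[left] at (-0.4,0) {$p$};
\node[left] at (-0.4,1) {$v$};
\node[left] at (-0.4,4) {$q$};
\draw[->,thick] (4.8,2)--(5.6,2);
\begin{scope}[shift={(6.8,0)}]
\fill[black!10] (1,2.1) rectangle (2,4);
\fill[black!10] (3,0) rectangle (4,4);
\foreach \xa in {0,...,4} \draw[dotted] (\xa,0)--(\xa,4);
\draw[very thick] (-0.4,0)--(4.4,0) (-0.4,4)--(4.4,4) (-0.4,1)--(3,1)
  (1,3)--(4,3) (1,2.1)--(2,2.1) (2,1.8)--(3,1.8);
\node[left] at (-0.4,0) {$p$};
\node[left] at (-0.4,1) {$v$};
\node[left] at (-0.4,4) {$q$};
\node[right] at (4,3) {$w$};
\node[below] at (1.5,2.1) {$z_1$};
\node[above] at (2.5,1.8) {$z_2$};
\end{scope}
\end{tikzpicture}
\caption{The operation in Lemma~\ref{cut} for $k=2$.  Windows are shaded.}
\label{move}
\end{center}
\end{figure}

Repeating the operation produces the following graphs.

\begin{definition}\label{shingle}
Given vertices $\VEC v1N$, cut the list $\VEC v3N$ into nonempty {\it blocks}
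$\VEC B1m$ of consecutive vertices, in order.  Let $B_{m+1}=\emptyset$.  Add a
vertex $u_0$ adjacent to $v_1$, $v_2$, and all of $B_1$.  For $1\le i\le m$,
add a vertex $u_i$ adjacent to all of $B_i\cup B_{i+1}$ and to the two vertices
immediately preceding $B_i$ in $\VEC v1N$.  Finally, for $2\le j\le N$, add any
number of vertices (possibly none) with neighborhood $\{v_{j-1},v_j\}$; these
are called {\it links}.  The result is a {\it shingle graph}.
\end{definition}

\begin{lemma}\label{bvg}
Every shingle graph is a bar visibility graph.
\end{lemma}

\begin{proof}
Start with three bars $u_0,v_1,u_1$ having the same horizontal projection,
stacked in that order.  We add $\VEC v2N$ one at a time in $m$ phases.  Phase
$1$ adds $v_2$ and $B_1$, and for $i\ge2$ phase $i$ adds $B_i$.  We maintain
the following condition, which holds at the start: when $v_j$ is about to be
added in phase $i$, there is a $(u_{i-1},v_{j-1},u_i)$-window.

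To add $v_j$, apply Lemma~\ref{cut} to this window with $w=v_j$, taking as the
bars $z_\ell$ the links with neighborhood $\{v_{j-1},v_j\}$.  If $v_j$ is the
last vertex of $B_i$ and $i<m$, then also include $u_{i+1}$, as $z_1$.  The
lemma provides a $(u_{i-1},v_j,u_i)$-window with which to continue phase $i$.
When $u_{i+1}$ is included, it provides a $(u_i,v_j,u_{i+1})$-window with which
to begin phase $i+1$.  Thus the condition is maintained.

The edges produced join $v_1$ to $u_0$ and $u_1$, each $v_j$ added in phase $i$
to $u_{i-1}$ and $u_i$, each $u_i$ with $i\ge2$ to the two vertices preceding
$B_i$, and each link to its two prescribed neighbors.  These are exactly the
edges in Definition~\ref{shingle}.
\end{proof}

\section{The bar visibility number of $K_{m,n}$}\label{labels}

It remains to choose the blocks and the links.  We spread the block sizes
evenly; the inequality from Euler's Formula then says that any two consecutive
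blocks together are large enough.

\begin{proof}[Proof of Theorem~\ref{main}]
We have seen that $b(K_{m,n})\ge r$.  For the upper bound we may assume
$m\le n$, so $n\ge2$.  Since $mn+4-(2m+2n)=(m-2)(n-2)$, we have $r=1$ exactly
when $m\le2$.  In that case give $y_j$ the bar $[j-1,j]\times\{j\}$ for
$1\le j\le n$, give $x_1$ the bar $[0,n]\times\{0\}$, and give $x_2$ (if
present) the bar $[0,n]\times\{n+1\}$.  Hence we may assume $r\ge2$.

Let $N=rn$ and $\lambda=(N-2)/m$.  Note that $\lambda\ge1$, since
$N-2\ge 2n-2\ge m$.  The inequality $mn+4\le 2r(m+n)$ is equivalent to
$2\lambda\ge n-2r$.  Let $s_i=\FL{i\lambda}-\FL{(i-1)\lambda}$.  These are
positive integers with $s_1+\cdots+s_m=N-2$ and $s_{m+1}=s_1$, and
\begin{equation}\label{two}
s_i+s_{i+1}=\FL{(i+1)\lambda}-\FL{(i-1)\lambda}\ge\FL{2\lambda}\ge n-2r
\qquad\text{for }1\le i\le m.
\end{equation}

Form the shingle graph with $|B_i|=s_i$ for $1\le i\le m$, as yet without
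links.  Give $v_j$ the label $y_j$, so each label in $Y$ is used $r$ times.
Give $u_i$ the label $x_i$ for $1\le i\le m$, and give $u_0$ the label $x_m$.

Say that $x_i$ has a {\it run of length $L$} if there are $L$ consecutive
integers $j$ such that some vertex labeled $x_i$ is adjacent to some vertex
labeled $y_j$.  A run of length at least $n$ covers all of $Y$.  Since $N>n$,
every pair $\{y_{j-1},y_j\}$, including $\{y_n,y_1\}$, labels two consecutive
vertices of $\VEC v1N$.  Hence adding one link labeled $x_i$ can lengthen any
run of $x_i$ by $2$.

For $1\le i<m$, the vertex $u_i$ gives $x_i$ a run of length $s_i+s_{i+1}+2$.
Adding $r-1$ links extends it to length $s_i+s_{i+1}+2r$, which is at least $n$
by~\eqref{two}.

For $x_m$, the vertex $u_m$ is adjacent to the last $s_m+2$ vertices of
$\VEC v1N$, and $u_0$ is adjacent to the first $s_1+2$.  Since $v_N$ has label
$y_n$ and $v_1$ has label $y_1$, together they give a run of length
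$s_m+s_1+4$.  Adding $r-2$ links extends it to length $s_m+s_1+2r$, again at
least $n$ by~\eqref{two}.

In the resulting shingle graph every label is used $r$ times, every edge joins
a label in $X$ to a label in $Y$, and every such pair of labels occurs on an
edge.  The bars supplied by Lemma~\ref{bvg} therefore form an $r$-bar
visibility representation of $K_{m,n}$.
\end{proof}

\end{document}
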